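\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\tod}{\stackrel{d}{\rightarrow}}
\newcommand{\toP}{\stackrel{P}{\rightarrow}}
\newcommand{\E}{\mathbb{E}}

\title{The two-stage hybrid estimator of an inverse regression function:\\ A short proof of its limit theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorem of Tang, Banerjee and Michailidis for their two-stage estimator of an inverse regression function. The second stage is one step of the secant method applied to noisy function values, so its error is exactly a sum of three terms. All six cases of the theorem are read off from this identity, and a constant in one of them is corrected. The limit law of the first-stage isotonic estimator is proved as well. The same argument yields weak and strong consistency of the bootstrap under fewer assumptions than were originally imposed.
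\end{abstract}

\section{Introduction}\label{sec:intro}

In calibration and dose finding, one seeks the input at which a mean response reaches a prescribed level. The usual model is
\[
Y=f(x)+\varepsilon,\qquad x\in[0,1],
\]
with $f$ nondecreasing and $\varepsilon$ a centered error of variance $\sigma^2$. The target is $d_0=f^{-1}(\theta_0)$ for a given $\theta_0$. If $f'(d_0)>0$, inverting an isotonic fit to $n$ responses estimates $d_0$ at the rate $n^{1/3}$.

Tang, Banerjee and Michailidis \cite{TBM} showed that two rounds of sampling improve this rate to $n^{1/2}$. Their procedure computes an isotonic estimate from part of the budget, spends the rest at two points on either side of that estimate, and inverts the line fitted to the new responses. Their main result, Theorem 3.2 of \cite{TBM}, describes how the limit law depends on the distance between the two points.

The proof in \cite{TBM} expands $f$ about $d_0$ at each sampling point and replaces the fitted slope by $f'(d_0)$. This produces a decomposition $S_1+S_2\times S_3$, in which each $S_j$ has three or four terms whose orders must be compared. The computation is repeated with longer expansions when $f''(d_0)=0$. For the first-stage limit law, the reader is asked to adapt an argument of Banerjee and Wellner \cite{BW} for current status data.

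Our approach is to leave the fitted slope alone. A least squares line on two design points interpolates the two sample means. Evaluating it at $d_0$ gives
\begin{equation}\label{eq:intro}
\text{fitted slope}\times\text{estimation error}
=Q(\delta^2-h^2)-e_++\frac{\delta}{h}\,e_- .
\end{equation}
Here $\delta$ is the first-stage error, $2h$ is the distance between the sampling points, $e_\pm$ are averages of second-stage errors, and $Q$ is a weighted average of $f''/2$. There is no remainder and no product to expand. The three terms give the three regimes of the theorem, and the case $f''(d_0)=0$ requires only a one-line estimate of $Q$. Evaluating the bootstrapped line in the same way gives the bootstrap theorems, which rest on seven lemmas in \cite{TBM}.

The ingredients are classical. Without noise, \eqref{eq:intro} is the divided-difference formula for the error of the secant method; see, for example, Sidi \cite{Sidi}. Pointwise limit laws for isotonic regression go back to Brunk \cite{Brunk} and Wright \cite{Wright}, and Mallick, Sarkar and Kuchibhotla \cite{MSK} give a general version for random designs. For the first stage we follow the standard route through Groeneboom's switching relation \cite{Gro} and the argmax theorem \cite{KP,VW}, and we claim no novelty for it. Our tail bound has the form of one due to Durot \cite{Durot}. We prove it by applying a martingale inequality to averages of errors, a device borrowed from work on isotonic risk bounds \cite{MW,Zhang,GS}. The central limit theorem for a bootstrapped mean goes back to Bickel and Freedman \cite{BF} and Singh \cite{Singh}.

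Among later papers, Tang et al.\ \cite{TBMM} use isotonic regression at both stages. Mallik, Banerjee and Michailidis \cite{MBM} analyze that plan within an empirical process theory of multistage M-estimation. Yu, Banerjee and Ritov \cite{YBR} study sequential root finding, where interpolation also appears. These works concern other estimators, and the proof in \cite{TBM} is the only earlier one we know for the theorem considered here.

Section \ref{sec:proc} recalls the procedures. Section \ref{sec:asy} states the identity and the limit theorems, and Section \ref{sec:conc} concludes. The Appendix contains all proofs and states the textbook results they use. No result of \cite{TBM} is assumed.

\section{Two-stage procedures}\label{sec:proc}

Fix $d_0\in(0,1)$ and put $\theta_0=f(d_0)$. Let $\mathscr F_0$ consist of the nondecreasing functions on $[0,1]$ whose derivative is continuous and positive near $d_0$. The errors in an experiment are independent copies of a fixed random variable $\varepsilon$ with mean $0$ and variance $\sigma^2\in(0,\infty)$. Design points and errors may form triangular arrays; we omit the row index.

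\subsection{Preliminaries: The first stage}\label{sec:first}

Observe $Y_i=f(x_i)+\varepsilon_i$ at fixed points $x_1<\dots<x_m$ of $[0,1]$. Let $\hat f$ be a nondecreasing function minimizing $\sum_i\{Y_i-\hat f(x_i)\}^2$, with any monotone rule of interpolation. Set
\[
\hat d_m^{(1)}=\inf\{x\in[0,1]:\hat f(x)\ge\theta_0\},\qquad \inf\emptyset=1.
\]
We make one assumption on the empirical distribution function $F_m$ of the design.

\begin{enumerate}
\item[(A1)] For some distribution function $G$ with density $g$ and $g(d_0)>0$,
\[
\sup_{x\in[0,1]}|F_m(x)-G(x)|=o(m^{-1/3}).
\]
\end{enumerate}
As usual, the value $g(d_0)$ of the density means the derivative $G'(d_0)$.

Let $B$ be two-sided standard Brownian motion with $B(0)=0$. The function $B(t)-t^2$ has an almost surely unique maximizer $\mathbb Z$ (see \cite{KP}), whose law is Chernoff's distribution. The following is Theorem 2.1 of \cite{TBM}; we prove it in Section \ref{app:first}.

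\begin{theorem}\label{thm:first}
Let $f\in\mathscr F_0$ and assume \textup{(A1)}. Then
\[
m^{1/3}\bigl(\hat d_m^{(1)}-d_0\bigr)\tod C\mathbb Z,\qquad
C=\left\{\frac{4\sigma^2}{f'(d_0)^2g(d_0)}\right\}^{1/3}.
\]
\end{theorem}

\subsection{The hybrid procedure}

Fix $p\in(0,1)$, $K>0$ and $\gamma\in(0,1/2)$. Split the budget as $n=n_1+2n_2$, where $n_1/n\to p$.

\begin{enumerate}
\item Compute $\hat d=\hat d_{n_1}^{(1)}$ from $n_1$ responses.
\item Put $h=Kn_1^{-\gamma}$, $L=\hat d-h$ and $U=\hat d+h$.
\item With fresh errors, observe $Y_i'=f(L)+\varepsilon_i'$ and $Y_i''=f(U)+\varepsilon_i''$ for $1\le i\le n_2$.
\item Let $\hat\ell(x)=\hat\beta_0+\hat\beta_1x$ be the least squares line for these $2n_2$ observations. Define $\tilde d=\tilde d_n^{(2)}$ by $\hat\ell(\tilde d)=\theta_0$.
\end{enumerate}

If $[L,U]\not\subset[0,1]$ or $\hat\beta_1=0$, the estimator may be given any value. The proof shows that these events have probability tending to zero.

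\subsection{Bootstrapping the second stage}

Keep $L$ and $U$ fixed. Draw $n_2$ values $Y_i'^{\star}$ with replacement from the $Y_i'$ and, independently, $n_2$ values $Y_i''^{\star}$ from the $Y_i''$. Step 4 applied to these values gives $\tilde d^\star$. We write $P^\star$ for probability given the original data.

\section{Asymptotic properties of the estimators}\label{sec:asy}

\subsection{Two-stage estimator}\label{sec:main}

The smoothness classes of \cite{TBM} are
\begin{align*}
\mathscr F&=\{f\in\mathscr F_0: f'''\text{ exists and is bounded near }d_0\},\\
\mathscr F_1&=\{f\in\mathscr F: f''(d_0)\ne0\},\\
\mathscr F_2&=\{f\in\mathscr F: f''(d_0)=0,\ f'''(d_0)\ne0,\ f^{(4)}\text{ exists and is bounded near }d_0\}.
\end{align*}
For $f\in\mathscr F$, choose an open interval $J\ni d_0$ on which $f''$ is continuous. For $x\in J$,
\begin{equation}\label{eq:phi}
f(x)-\theta_0=(x-d_0)\phi(x),\qquad\text{where }\ \phi(x)=\int_0^1f'\bigl(d_0+s(x-d_0)\bigr)\,ds.
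\end{equation}
With bars denoting averages over $1\le i\le n_2$, put
\[
\delta=\hat d-d_0,\qquad
e_\pm=\frac{\bar\varepsilon''\pm\bar\varepsilon'}{2},\qquad
Q=\frac{\phi(U)-\phi(L)}{2h}.
\]

\begin{lem}\label{lem:id}
Suppose that $[L,U]\subset J$. Then
\begin{equation}\label{eq:slope}
\hat\beta_1=\frac{f(U)-f(L)}{2h}+\frac{e_-}{h},
\end{equation}
and, if $\hat\beta_1\ne0$,
\begin{equation}\label{eq:id}
\hat\beta_1(\tilde d-d_0)=Q(\delta^2-h^2)-e_++\frac{\delta}{h}\,e_-.
\end{equation}
\end{lem}

The lemma does not require $d_0\in[L,U]$, so it applies to every $\gamma$. It leads directly to the main theorem.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)}. Let $Z_1,Z_2$ be standard normal, with $\mathbb Z,Z_1,Z_2$ independent, and set
\[
C_1=-\frac{K^2p^{-2\gamma}f''(d_0)}{2f'(d_0)},\qquad
C_2=\frac{\sigma}{f'(d_0)\sqrt{1-p}},\qquad
C_3=\frac{p^{\gamma-1/3}CC_2}{K}.
\]
Then
\[
\begin{array}{lll}
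\textup{(a)}& n^{2\gamma}(\tilde d-d_0)\tod C_1
 &\text{if }f\in\mathscr F_1,\ 0<\gamma<1/4;\\[3pt]
\textup{(b)}& n^{1/2}(\tilde d-d_0)\tod C_1+C_2Z_1
 &\text{if }f\in\mathscr F_1,\ \gamma=1/4;\\[3pt]
\textup{(c)}& n^{1/2}(\tilde d-d_0)\tod C_2Z_1
 &\text{if }f\in\mathscr F,\ 1/4<\gamma<1/3;\\[3pt]
\textup{(d)}& n^{1/2}(\tilde d-d_0)\tod C_2Z_1+C_3\mathbb ZZ_2\quad
 &\text{if }f\in\mathscr F,\ \gamma=1/3;\\[3pt]
\textup{(e)}& n^{5/6-\gamma}(\tilde d-d_0)\tod C_3\mathbb ZZ_2
 &\text{if }f\in\mathscr F,\ 1/3<\gamma<1/2;\\[3pt]
\textup{(f)}& n^{1/2}(\tilde d-d_0)\tod C_2Z_1
 &\text{if }f\in\mathscr F_2,\ 1/8<\gamma\le1/4.
\end{array}
\]
\end{theorem}

\begin{rem}
This is Theorem 3.2 of \cite{TBM}, with one correction. There $C_3$ is printed as $CC_2/K$, which agrees with our value in (d) but lacks the factor $p^{\gamma-1/3}$ in (e). The factor is needed because $\delta/h$ has scale $n_1^{\gamma-1/3}$, while (e) is normalized by a power of $n$. It is also present in the term $T_3$ of the original proof. The printed constant is correct for the normalization $n^{1/2}n_1^{1/3-\gamma}$.
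\end{rem}

\begin{rem}
The proof of (a)--(e) uses no derivative of $f$ beyond a continuous second one. For $\gamma<1/3$, it needs only $\delta=O_P(n^{-1/3})$ from the first stage. This follows from the elementary Lemma \ref{lem:tail}, so weak convergence of processes is needed only in the two cases whose limits contain $\mathbb Z$.
\end{rem}

\subsection{Bootstrapped two-stage estimator}\label{sec:boot}

Let the experiments for all $n$ be defined on one probability space. The dependence between different experiments is arbitrary.

\begin{theorem}\label{thm:boot}
Let $f\in\mathscr F$ and $0<\gamma<1/3$, and assume \textup{(A1)}. Then
\[
\Delta_n:=\sup_{t\in\mathbb R}\bigl|P^\star\{n^{1/2}(\tilde d^\star-\tilde d)\le t\}-P(C_2Z_1\le t)\bigr|\toP0.
\]
If $\varepsilon$ has finite moments of every order, then $\Delta_n\to0$ almost surely.
\end{theorem}

\begin{rem}
This contains Theorems 3.4 and 3.5 of \cite{TBM}. For convergence in probability, finite variance replaces the sixth moment assumed there. For almost sure convergence, their additional conditions (A2) and (A3) on the design and on $f'$ over all of $[0,1]$ are not needed.
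\end{rem}

\section{Conclusions}\label{sec:conc}

The limit theory of the hybrid estimator is a comparison of three errors. Replacing $f$ by a chord contributes a term of order at most $h^2$. Noise in the height of the line contributes a term of order $n^{-1/2}$. Noise in its slope, acting over the distance $|\delta|$, contributes a term of order $n^{-1/2}|\delta|/h$. The second term dominates when $n^{-1/3}\ll h\ll n^{-1/4}$. The bootstrapped line is compared with another line, so the first term has no bootstrap analogue. This explains why Theorem \ref{thm:boot} also holds for $\gamma\le1/4$, where the estimator itself may be asymptotically biased.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\setcounter{theorem}{0}

Throughout, $a=f'(d_0)$ and $g_0=g(d_0)$. The standard results (T1)--(T3) are stated in Section \ref{app:tools}.

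\subsection{Proofs for Section \ref{sec:first}}\label{app:first}

Assume (A1) and $f\in\mathscr F_0$. In this subsection $\hat d=\hat d_m^{(1)}$, and
\[
k(x)=\#\{i:x_i\le x\},\qquad
S_k=\sum_{i\le k}(Y_i-\theta_0),\qquad
\hat k=\#\{i:\hat f(x_i)<\theta_0\}.
\]
With $x_0=-\infty$ and $x_{m+1}=\infty$, monotonicity of $\hat f$ gives
\begin{equation}\label{eq:between}
x_{\hat k}\le\hat d\le x_{\hat k+1}.
\end{equation}

\begin{lem}\label{lem:switch}
The index $\hat k$ minimizes $S_k$ over $0\le k\le m$.
\end{lem}

\begin{proof}
Lowering the first $k$ fitted values by a common amount preserves monotonicity, so it cannot reduce the sum of squares. Hence $\sum_{i\le k}\{Y_i-\hat f(x_i)\}\ge0$. For $k=\hat k$ these values may also be raised slightly, so equality holds. Therefore
\[
S_k\ge\sum_{i\le k}\{\hat f(x_i)-\theta_0\}\ge\sum_{i\le\hat k}\{\hat f(x_i)-\theta_0\}=S_{\hat k}.\qedhere
\]
\end{proof}

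\begin{lem}\label{lem:tail}
Let $q\ge2$ and $\E|\varepsilon|^q<\infty$. There is a constant $c$ such that, for each sequence $\eta=\eta_m\to0$ with $\eta\ge m^{-1/3}$,
\[
P(|\hat d-d_0|>2\eta)\le c\,(m\eta^3)^{-q/2}\qquad\text{for all large }m.
\]
In particular, $\hat d-d_0=O_P(m^{-1/3})$.
\end{lem}

\begin{proof}
Put $u=k(d_0+\eta)$ and $v=k(d_0+2\eta)$. For large $m$, (A1) gives $v-u\ge g_0m\eta/2$, and also $f(d_0+\eta)-\theta_0\ge a\eta/2$. If $\hat d>d_0+2\eta$, then $\hat k\ge v$ by \eqref{eq:between}. Lemma \ref{lem:switch} and monotonicity of $f$ then give
\[
0\ge S_{\hat k}-S_u\ge\sum_{u<i\le\hat k}(\varepsilon_i+a\eta/2).
\]
Thus the average of $\varepsilon_{u+1},\dots,\varepsilon_{u+j}$ is at most $-a\eta/2$ for some $j\ge v-u$. By (T1), this has probability at most $c_q\E|\varepsilon|^q(g_0a^2m\eta^3/8)^{-q/2}$.

For the other tail, put $u=k(d_0-\eta)$ and $v=k(d_0-2\eta)$. If $\hat d<d_0-2\eta$, then $\hat k\le v$ and $0\le S_u-S_{\hat k}\le\sum_{\hat k<i\le u}(\varepsilon_i-a\eta/2)$. Applying (T1) to $\varepsilon_u,\varepsilon_{u-1},\dots$ gives the same bound. For the last assertion, take $q=2$ and $\eta=Mm^{-1/3}$ with $M$ large.
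\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
For $t\in\mathbb R$ let $k_t=k(d_0+tm^{-1/3})$, and put
\[
\tau_m(t)=m^{-2/3}(k_t-k_0),\qquad V_m(t)=m^{-1/3}(S_{k_t}-S_{k_0}).
\]
All limits of functions below are in the uniform norm on compact sets. By (A1), $\tau_m(t)\to g_0t$. Consequently
\[
\E V_m(t)=\int_0^tm^{1/3}\{f(d_0+sm^{-1/3})-\theta_0\}\,d\tau_m(s)\to ag_0t^2/2,
\]
because the integrand tends to $as$ and $\int_0^ts\,d\tau_m(s)=t\tau_m(t)-\int_0^t\tau_m(s)\,ds$.

Let $R_k=\sum_{i\le k}\varepsilon_i$ and $W_m(s)=m^{-1/3}(R_{k_0+\lfloor sm^{2/3}\rfloor}-R_{k_0})$, so that $V_m-\E V_m=W_m\circ\tau_m$. Applying (T2) to the independent errors on the two sides of $k_0$ gives $W_m\tod\sigma B$. Since $B$ is continuous,
\[
V_m\tod V,\qquad V(t)=\sigma B(g_0t)+ag_0t^2/2.
\]
The constant $C$ satisfies $ag_0C^2/2=\sigma\sqrt{g_0C}$. By Brownian scaling and symmetry, the process $V(Cs)$ has the law of $-\sigma\sqrt{g_0C}\,\{B(s)-s^2\}$. Hence $V$ has an almost surely unique minimizer, distributed as $C\mathbb Z$.

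By \eqref{eq:between}, the point $d'=\max(x_{\hat k},\hat d-1/m)$ satisfies $k(d')=\hat k$ and $|d'-\hat d|\le1/m$. So $m^{1/3}(d'-d_0)$ minimizes $V_m$ by Lemma \ref{lem:switch}, and it is tight by Lemma \ref{lem:tail}. By (T3) it converges in law to $C\mathbb Z$, and therefore so does $m^{1/3}(\hat d-d_0)$.
\end{proof}

\subsection{Proofs for Section \ref{sec:main}}

\begin{proof}[Proof of Lemma \ref{lem:id}]
The least squares line passes through $(L,\bar Y')$ and $(U,\bar Y'')$, which gives \eqref{eq:slope}. Since $L-d_0=\delta-h$ and $U-d_0=\delta+h$, it also gives
\[
\hat\beta_1(\tilde d-d_0)=\theta_0-\hat\ell(d_0)
=\frac{(\delta-h)(\bar Y''-\theta_0)-(\delta+h)(\bar Y'-\theta_0)}{2h}.
\]
By \eqref{eq:phi}, $\bar Y''-\theta_0=(\delta+h)\phi(U)+\bar\varepsilon''$ and $\bar Y'-\theta_0=(\delta-h)\phi(L)+\bar\varepsilon'$. Substitution yields \eqref{eq:id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
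The variables $\delta,\bar\varepsilon',\bar\varepsilon''$ are independent, and $e_+,e_-$ are uncorrelated with variance $\sigma^2/(2n_2)\sim a^2C_2^2/n$. Theorem \ref{thm:first} and the central limit theorem therefore give
\[
\bigl(n_1^{1/3}\delta,\ -n^{1/2}e_+,\ n^{1/2}e_-\bigr)\tod(C\mathbb Z,\ aC_2Z_1,\ aC_2Z_2).
\]
In particular $L,U\toP d_0$ and, as $\gamma<1/2$, $e_-/h\toP0$. So $\hat\beta_1\toP a$ by \eqref{eq:slope} and the mean value theorem. Also $Q\toP f''(d_0)/2$, because $Q$ is the average over $[L,U]$ of
\begin{equation}\label{eq:phiprime}
\phi'(x)=\int_0^1s\,f''\bigl(d_0+s(x-d_0)\bigr)\,ds.
\end{equation}
With probability tending to one, \eqref{eq:id} thus applies and reads
\begin{equation}\label{eq:three}
\tilde d-d_0=n^{-2\gamma}X_1+n^{-1/2}X_2+n^{\gamma-5/6}X_3,
\end{equation}
where, since $n^{1/2}\delta^2\toP0$,
\begin{align*}
(X_1,X_2,X_3)&=\frac1{\hat\beta_1}\left(-n^{2\gamma}h^2Q,\ \ n^{1/2}(Q\delta^2-e_+),\ \
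\Bigl(\frac{n_1}{n}\Bigr)^{\gamma-1/3}\frac{n_1^{1/3}\delta\cdot n^{1/2}e_-}{K}\right)\\
&\tod(C_1,\ C_2Z_1,\ C_3\mathbb ZZ_2).
\end{align*}
Of the three powers of $n$ in \eqref{eq:three}, the first is largest for $\gamma\le1/4$, the second for $1/4\le\gamma\le1/3$, and the third for $\gamma\ge1/3$. Ties for the largest occur only at $1/4$ and $1/3$. This proves (a)--(e).

If $f\in\mathscr F_2$, then $f''(d_0+u)=f'''(d_0)u+O(u^2)$. The average of $x-d_0$ over $[L,U]$ is $\delta$, so \eqref{eq:phiprime} gives
\[
Q=f'''(d_0)\,\delta/3+O_P(\delta^2+h^2)=O_P(n^{-1/3}+n^{-2\gamma}).
\]
The first term of \eqref{eq:three} is then $O_P(n^{-1/3-2\gamma}+n^{-4\gamma})$, which is $o_P(n^{-1/2})$ for $\gamma>1/8$. This proves (f).
\end{proof}

\subsection{Proof for Section \ref{sec:boot}}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
Consider the quantities
\begin{equation}\label{eq:list}
\frac{\delta}{h},\qquad
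\frac{\bar\varepsilon'}{h},\qquad
\frac1{n_2}\sum_{i\le n_2}(\varepsilon_i')^2-\sigma^2,\qquad
n^{-1/2}\max_{i\le n_2}|\varepsilon_i'|,
\end{equation}
together with their analogues for the $\varepsilon_i''$. Fix an outcome and a subsequence along which they all tend to zero. We claim that $\Delta_n\to0$ along that subsequence.

By \eqref{eq:slope}, $\hat\beta_1\to a$. Dividing \eqref{eq:id} by $h$ shows that $(\tilde d-d_0)/h\to0$, and hence $r:=(\tilde d-\hat d)/h\to0$. Put
\[
e_\pm^\star=\tfrac12\{(\bar Y''^{\star}-\bar Y'')\pm(\bar Y'^{\star}-\bar Y')\}.
\]
Under $P^\star$ the two differences in parentheses are independent. Each is an average of $n_2$ i.i.d.\ centered variables that are bounded by $o(n^{1/2})$ and whose variance tends to $\sigma^2$. Lindeberg's theorem gives $n^{1/2}(e_+^\star,e_-^\star)\tod aC_2(Z_1,Z_2)$ under $P^\star$.

The bootstrapped line is $\hat\ell(x)+e_+^\star+e_-^\star(x-\hat d)/h$. Its slope tends to $a$ in $P^\star$-probability. When that slope is nonzero, evaluating the line at $\tilde d$ gives
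\[
\tilde d^\star-\tilde d=-\frac{e_+^\star+re_-^\star}{\hat\beta_1+e_-^\star/h}.
\]
Thus $n^{1/2}(\tilde d^\star-\tilde d)\tod C_2Z_1$ under $P^\star$. The limiting distribution function is continuous, so the convergence is uniform and the claim follows.

The four quantities in \eqref{eq:list} tend to zero in probability. This follows, respectively, from Lemma \ref{lem:tail}, Chebyshev's inequality, the law of large numbers, and the fact that $nP(\varepsilon^2>\lambda^2n)\to0$ for each $\lambda>0$. Every subsequence therefore has a further subsequence along which they and their analogues tend to zero almost surely. By the claim, $\Delta_n\toP0$.

Now let all moments be finite, and fix $\lambda>0$ and $q\ge2$. The probabilities that the four quantities exceed $\lambda$ in absolute value are, respectively,
\[
O(n^{-(1-3\gamma)q/2}),\qquad O(n^{-(1-2\gamma)q/2}),\qquad O(n^{-q/2}),\qquad O(n^{1-q/2}).
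\]
The first bound is Lemma \ref{lem:tail} with $\eta=\lambda h/2$, the next two follow from (T1), and the last follows from Markov's inequality and a union bound. All four are summable for large $q$. The Borel--Cantelli lemma and the claim give $\Delta_n\to0$ almost surely.
\end{proof}

\subsection{Some standard results}\label{app:tools}

In (T1) and (T2), $\xi_1,\xi_2,\dots$ are i.i.d.\ with mean zero.

\begin{enumerate}
\item[(T1)] \emph{Maximal inequality for averages.} Let $\bar\xi_j=j^{-1}\sum_{i\le j}\xi_i$. For $q\ge2$, $k\ge1$ and $\lambda>0$,
\[
P(|\bar\xi_j|\ge\lambda\text{ for some }j\ge k)
\le\lambda^{-q}\,\E|\bar\xi_k|^q
\le c_q\,\E|\xi_1|^q\,(k\lambda^2)^{-q/2},
\]
where $c_q$ depends only on $q$. The first step is Doob's inequality for the reverse martingale $(\bar\xi_j)$. The second is the Marcinkiewicz--Zygmund inequality, which for $q=2$ is the formula for the variance of a mean. See \cite{CT}.

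\item[(T2)] \emph{Donsker's theorem} \cite{Bill}. If $\E\xi_1^2=\sigma^2<\infty$, then as $N\to\infty$ the process $N^{-1/2}\sum_{i\le Ns}\xi_i$ converges in law to $\sigma B(s)$ in the uniform norm on each interval $[0,T]$.

\item[(T3)] \emph{Argmin theorem} \cite[Theorem 3.2.2]{VW}. Suppose that processes $V_m$ on $\mathbb R$ converge in law to $V$ in the uniform norm on every compact set, and that $V$ is almost surely continuous with a unique minimizer. Then every tight sequence of minimizers of $V_m$ converges in law to the minimizer of $V$.
\end{enumerate}

\end{document}
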